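\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\AG}{{\mathrm{AG}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Conics and Quadratic Residue Codes]
{On Binary Codes from Conics and a Weight Gap for Quadratic Residue Codes}
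\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$. We prove that every nonzero word
of the extended binary quadratic residue code of length $q^2+1$ either is
a circle of the Miquelian inversive plane, of weight $q+1$, or has weight
at least $(3q-q/p)/2$. Over any other field of characteristic different
from $p$ we obtain a gap reaching to $5q/4$. We also show that the binary
code defined by the passant lines and internal points of a conic in
$\PG(2,q)$ embeds, with all weights doubled, in the quadratic residue
code. Its minimum distance is therefore at least $(3q-q/p)/4$. The known
bounds were $(q+3)/2$ from below and $q-1$ from above.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $q$ be a power of an odd prime $p$, and let $\oo$ be the conic of
$\PG(2,q)$ on which the form
\begin{equation}\label{form}
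Q(X_0,X_1,X_2)=X_1^2-X_0X_2
\end{equation}
vanishes. A line is a {\it passant}, a {\it tangent} or a {\it secant} if
it contains $0$, $1$ or $2$ points of $\oo$, and a point is
{\it internal} if no tangent passes through it. We identify a binary word
with its support. Let $\LL^-$ be the binary code consisting of the sets
of internal points that meet every passant in an even number of points.
Define $\LL^+$ in the same way with secants in place of passants.

These low-density parity-check codes, together with two codes on the
external points, were introduced by Droms, Mellinger and Meyer
\cite{dmm}, who conjectured their dimensions. Madison and Wu \cite{mw}
proved that $\dim\LL^-=(q-1)^2/4$, and the other dimensions were found in
\cite{swx} and \cite{wu}. The remaining parameter is the minimum distance
$d$, for which the following is known.

\begin{Theorem}[\cite{dmm}]\label{old}
If $q\ge5$, then $\frac{q+3}{2}\le d(\LL^-)\le q-1$.
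\end{Theorem}

The lower bound comes from counting the passants through one point and
uses nothing else about the plane. We know of no improvement of it for
general $q$.

We shall see that the distance of $\LL^\pm$ is governed by a classical
family of codes. The extended generalized quadratic residue codes of
length $q^2+1$ were studied by van Lint and MacWilliams \cite{lm}. They
showed that the minimum weight is $q+1$, and they conjectured that the
words of this weight are supported on circles of the inversive plane
$\PG(1,q^2)$. Blokhuis \cite{blok} proved the conjecture, in the form
that a $q$-subset of $\Ff_{q^2}$ with square differences is a line. Later
work has treated other power residues and smaller sets with square
differences \cite{szik,ay,gsy}, as well as eigenfunctions of Paley graphs
with support of size exactly $q+1$ \cite{gksv,dgxyz}. What is needed here
is information on the weights {\it above} $q+1$, and we know of no
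earlier general result of this kind.

Our goal is to show that a long interval of these weights does not occur.
Put
\begin{equation}\label{lambda}
\lambda=
\begin{cases}
(q+1)/2, & \text{if } q=p,\\
(q-q/p)/2, & \text{if } q>p.
\end{cases}
\end{equation}
We prove that {\it a nonzero word of the extended binary quadratic
residue code of length $q^2+1$ is a circle or has weight at least
$q+\lambda$} (Theorem~\ref{main}). It follows that {\it every nonzero
word of $\LL^-$ or $\LL^+$ has weight at least $(q+\lambda)/2$}
(Corollary~\ref{distance}). For prime $q$ the two bounds are $(3q+1)/2$
and $(3q+1)/4$. Both are attained for $q=5$ and $q=9$. The method also
gives a gap, up to $5q/4$, for quadratic residue codes over other fields
and for eigenfunctions of Paley graphs of square order. We do not
determine $d(\LL^-)$ for general $q$; see Remark~\ref{open}.

The idea is as follows. An internal point corresponds to a pair of
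conjugate elements of $\Ff_{q^2}$, and this turns a word of $\LL^\pm$
into a set $K$ that meets one half of all circles evenly. Let $F$ be the
polynomial whose roots are the points of $K$. Inverting at a point
$z\in K$, we find that $F(X)/(X-z)$ agrees to high order at $z$ with the
square of a polynomial of small degree. Since this happens at every root,
$F$ has the shape $a(X)X^q+b(X)$, and the rational function $b/a$ has
more ramification than its degree allows unless $K$ is a circle. The use
of R\'edei polynomials and of a Wronskian goes back to \cite{redei} (see
also \cite{szonyi}), and their combination with an inversion goes back to
\cite{blok}.

In Section 2 we find a family of conics that are parity checks for
$\LL^\pm$. In Section 3 we describe the quadratic residue codes by
circles and construct the embedding. Section 4 contains the polynomial
lemmas, and Section 5 the main theorem and its consequences.

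\section{Geometry of Conics}

We write $m=(q+1)/2$ throughout, denote the quadratic character of
$\Ff_q$ by $\chi$, and fix a non-square $\xi\in\Ff_q$. Let
$$B(\U,\p)=U_1P_1-\tfrac12(U_0P_2+U_2P_0),$$
so that $B(\p,\p)=Q(\p)$, and let $\p^\perp$ be the polar line of $\p$
with respect to $B$. The letter $\eps$ always denotes a sign. An
{\it $\eps$-line} is a secant if $\eps=+$ and a passant if $\eps=-$, so
that the $\eps$-lines are the parity checks of $\LL^\eps$. The following
facts are standard.

\begin{Lemma}[{\cite[Chapter 8]{hir}}]\label{facts}\leavevmode
\begin{itemize}
\item[(i)] A point $\p$ is internal if and only if $\chi(Q(\p))=-1$. An
internal point lies on $m$ passants and $m$ secants.
\item[(ii)] The line $\p^\perp$ is a tangent if $Q(\p)=0$, and an
$\eps$-line if $\chi(Q(\p))=\eps$.
\item[(iii)] A nondegenerate conic $\cc$ has $q+1$ points. A point of
$\cc$ lies on one tangent of $\cc$, and any other point lies on $0$ or
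$2$ tangents of $\cc$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{trivial}
A nonzero word $S$ of $\LL^\eps$ has weight at least $m+1$.
\end{Lemma}

\begin{proof}
Each of the $m$ $\eps$-lines through a point of $S$ contains a second
point of $S$.
\end{proof}

\subsection{Conics as parity checks}
Let $\U\in\Ff_q^3$ and $r\in\Ff_q^*$ be such that
$\Delta:=Q(\U)-\xi r^2\ne0$. We define the conic
$$\cc(\U,r)=\{\p\mid B(\U,\p)^2=\xi r^2Q(\p)\}.$$
Conics consisting of internal points have been used to construct codes
in \cite{wu2}.

\begin{Lemma}\label{conics}
Let $\eps=\chi(\Delta)$. The conic $\cc=\cc(\U,r)$ is nondegenerate, and
each of its tangents is either a tangent of $\oo$ or an $\eps$-line.
Moreover, $|S\cap\cc|$ is even for every $S\in\LL^\eps$.
\end{Lemma}

\begin{proof}
Put $\p^*=B(\U,\p)\U-\xi r^2\p$. The bilinear form belonging to $\cc$ is
$(\p,\p')\mapsto B(\p^*,\p')$. Since $B(\U,\p^*)=\Delta B(\U,\p)$, the
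equation $\p^*=0$ forces $B(\U,\p)=0$ and then $\p=0$. So $\cc$ is
nondegenerate, and its tangent at $\p\in\cc$ is $(\p^*)^\perp$. For
$\p\in\cc$ we have
$$Q(\p^*)=B(\U,\p)^2\bigl(Q(\U)-2\xi r^2\bigr)+\xi^2r^4Q(\p)
=\Delta\,B(\U,\p)^2,$$
and Lemma~\ref{facts}(ii) gives the assertion on tangents.

By Lemma~\ref{facts}(iii), $|S\cap\cc|\equiv\sum_\ell|S\cap\ell|\pmod2$,
where $\ell$ runs over the tangents of $\cc$. Every term of the sum is
even, because a tangent of $\oo$ contains no internal point.
\end{proof}

\begin{Remark}\label{upper}
These conics also give the upper bound in Theorem~\ref{old}. For $q\ge5$
the equation $u^2+\xi r^2=1$ has at least $q-1\ge4$ solutions, so it has
one with $r\neq0$, and then $u\ne0$. Take this $r$ and $\U=(0,1,0)$. Two
points of $\cc(\U,r)$ lie on $\oo$, and the other $q-1$ are internal. No
passant is tangent to $\cc(\U,r)$, so these $q-1$ points form a word of
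$\LL^-$.
\end{Remark}

\section{Circles and Quadratic Residue Codes}

\subsection{Circles}
Let $\Omega=\PG(1,q^2)=\Ff_{q^2}\cup\{\infty\}$. We write $\bar z=z^q$ and
$\Tr z=z+\bar z$, and we let $\eta(z)=\chi(z\bar z)$ be the quadratic
character of $\Ff_{q^2}$. Note that $\eta=1$ on $\Ff_q^*$. Fix
$\omega\in\Ff_{q^2}$ with $\omega^2=\xi$.

A {\it circle} is an image of $\PG(1,q)$ under $\PGL(2,q^2)$.
Equivalently \cite[Chapter 6]{hir}, it is the zero set in $\Omega$ of a
Hermitian form
\begin{equation}\label{circle}
\alpha z\bar z+\beta z+\bar\beta\bar z+\gamma,\qquad
\alpha,\gamma\in\Ff_q,\quad \beta\in\Ff_{q^2},\quad
\beta\bar\beta-\alpha\gamma\ne0,
\end{equation}
where $\infty$ is a zero exactly when $\alpha=0$. The circle determines
the form up to a factor in $\Ff_q^*$, so we may define its {\it type} to
be the sign $\chi(\beta\bar\beta-\alpha\gamma)$. A linear substitution
multiplies $\beta\bar\beta-\alpha\gamma$ by the norm of its determinant.
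Hence $\PSL(2,q^2)$ preserves types, and the other elements of
$\PGL(2,q^2)$ interchange them.

The circles of type $\eps$ through $\infty$ are the sets
\begin{equation}\label{lines}
\{x\mid\Tr(\beta x)=c\}\cup\{\infty\},\qquad \eta(\beta)=\eps,\quad
c\in\Ff_q.
\end{equation}
They correspond to $m$ parallel classes of lines in
$\AG(2,q)=\Ff_{q^2}$. The circles not through $\infty$ are nondegenerate
conics of $\AG(2,q)$.

\begin{Lemma}\label{basic}\leavevmode
\begin{itemize}
\item[(i)] Two circles of different types meet in $0$ or $2$ points.
Every circle meets some circle of its own type in exactly one point.
\item[(ii)] Let $g\in\PGL(2,q^2)$. If $\{z\in\Omega\mid\bar z=g(z)\}$ has
at least three points, then it is a circle.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), move a point of the circle, or a common point of the two
circles, to $\infty$. Lines of different types are not parallel, while
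parallel lines have the same type.

For (ii), let $\varphi\in\PGL(2,q^2)$ send three points of the set to
$0,1,\infty$, and let $\bar\varphi$ be obtained from $\varphi$ by
conjugating the coefficients. The image of the set is
$\{u\mid\bar u=\bar\varphi g\varphi^{-1}(u)\}$. The map
$\bar\varphi g\varphi^{-1}$ fixes $0,1,\infty$, so it is the identity and
the image is $\PG(1,q)$.
\end{proof}

\subsection{The codes}

\begin{Definition}
Let $\QQ^\eps$ be the binary code consisting of the subsets of $\Omega$
that meet every circle of type $\eps$ in an even number of points. A
nonempty set $K\subseteq\Omega$ is {\it $\eps$-untouchable} if no circle
of type $\eps$ meets it in exactly one point.
\end{Definition}

Every nonzero word of $\QQ^\eps$ is $\eps$-untouchable. Both notions are
invariant under $\PSL(2,q^2)$. The next two propositions connect them
with the usual definitions; they are not used in the proofs of
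Theorem~\ref{main} and Corollary~\ref{distance}.

Let $\psi$ be a nontrivial additive character of $\Ff_q$ with values in
$\overline{\Ff}_2$. The two {\it extended binary quadratic residue codes}
of length $q^2+1$ consist of the sets $K\subseteq\Omega$ of even size with
\begin{equation}\label{qr}
\sum_{x\in K\setminus\{\infty\}}\psi(\Tr(\beta x))=0
\quad\text{whenever }\eta(\beta)=\eps .
\end{equation}
They have dimension $(q^2+1)/2$ and are invariant under $\PSL(2,q^2)$
\cite{lm}.

\begin{Proposition}\label{identify}
The codes $\QQ^+$ and $\QQ^-$ are the extended binary quadratic residue
codes of length $q^2+1$.
\end{Proposition}

\begin{proof}
By Fourier inversion on $\Ff_q$, condition (\ref{qr}) says that for each
$\beta$ with $\eta(\beta)=\eps$, the $q$ affine lines $\Tr(\beta x)=c$
meet $K$ with the same parity. As $q$ is odd, this is the parity of
$|K\setminus\{\infty\}|$. Hence $K$ belongs to the quadratic residue code
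if and only if it meets every circle (\ref{lines}) evenly. Since the code
is invariant under $\PSL(2,q^2)$, it then meets every circle of type
$\eps$ evenly.
\end{proof}

Now let $k$ be a field of characteristic other than $2$ and $p$, and let
$\Gamma$ be the Paley conference matrix over $k$. It is indexed by
$\Omega$, has zero diagonal, and has entries $\Gamma_{zw}=\eta(z-w)$ and
$\Gamma_{z\infty}=\Gamma_{\infty z}=1$. Its eigenspaces for $q$ and $-q$
are the extended quadratic residue codes over $k$. An eigenfunction of
the Paley graph of order $q^2$ for a non-principal eigenvalue, extended
by $0$ at $\infty$, lies in one of them (with $k=\mathbb R$).

\begin{Proposition}\label{eigen}
The support of an eigenvector of $\Gamma$ with eigenvalue $\pm q$ is
$\eps$-untouchable for some $\eps$.
\end{Proposition}

\begin{proof}
Let $L$ be the affine line $\Tr(\beta x)=c$, where $\eta(\beta)=\eps$.
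Its direction is $\omega/\beta$, which has character
$\delta=\eps\,\eta(\omega)$. The sum $\sum_{w\in L}\eta(z-w)$ equals
$(q-1)\delta$ for $z\in L$ and $-\delta$ for $z\notin L$. Hence
$\mathbf 1_L+\delta\mathbf 1_{\{\infty\}}$ is an eigenvector of $\Gamma$
with eigenvalue $\delta q$.

The entries of $\Gamma$ are characters of determinants of homogeneous
coordinates, so $\mathrm{SL}(2,q^2)$ acts by signed permutation matrices
commuting with $\Gamma$. Thus every circle of type $\eps$ is the support
of an eigenvector with eigenvalue $\delta q$. As $\Gamma$ is symmetric,
an eigenvector with eigenvalue $-\delta q$ is orthogonal to all of these,
so its support is $\eps$-untouchable.
\end{proof}

\subsection{The embedding}
For $z=x+y\omega$ with $x,y\in\Ff_q$ and $y\ne0$, put
$\p_z=(1,x,x^2-\xi y^2)$. Then $Q(\p_z)=\xi y^2$. So $z\mapsto\p_z$ maps
$\Ff_{q^2}\setminus\Ff_q$ onto the set of internal points, with fibres
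$\{z,\bar z\}$. For a set $S$ of internal points let
$$\widehat S=\{z\in\Ff_{q^2}\setminus\Ff_q\mid\p_z\in S\}.$$

\begin{Theorem}\label{embed}
The map $S\mapsto\widehat S$ is a linear embedding of $\LL^\eps$ in
$\QQ^\eps$, and $|\widehat S|=2|S|$.
\end{Theorem}

\begin{proof}
Let $S\in\LL^\eps$ and let $C$ be a circle of type $\eps$. We only have to
show that $|\widehat S\cap C|$ is even. Write the coefficients in
(\ref{circle}) as $\alpha=U_0$, $\beta=-U_1+r\omega$ and $\gamma=U_2$.
Then $\beta\bar\beta-\alpha\gamma=Q(\U)-\xi r^2=\Delta$, and an element
$z=x+y\omega$ with $y\ne0$ lies on $C$ if and only if
$$B(\U,\p_z)=\xi ry.$$
If $r=0$, then $\widehat S\cap C$ is a union of conjugate pairs. If
$r\ne0$, then at most one of $z$ and $\bar z$ lies on $C$, and one of
them does precisely when $B(\U,\p_z)^2=\xi r^2Q(\p_z)$. Therefore
$|\widehat S\cap C|=|S\cap\cc(\U,r)|$, which is even by
Lemma~\ref{conics}.
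\end{proof}

\section{Lacunary Polynomials}

In this section $K$ is an $\eps$-untouchable set, and we define the
integer $s$ by
$$|K|=q+s.$$
We shall use the inequalities $\lambda\le m\le q-1$ without comment.

\subsection{The polynomial at one point}

\begin{Lemma}\label{redei}
Suppose that $\infty\in K$, and let
$$\Pi(Y,T)=\prod_{x\in K\setminus\{\infty\}}\bigl(1-(x+Y\bar x)T\bigr).$$
Then $s\ge1$, and the following hold.
\begin{itemize}
\item[(i)] For $s\le j\le m-1$, the coefficient of $T^j$ in $\Pi(Y,T)$ is
the zero polynomial in $Y$.
\item[(ii)] If $K\in\QQ^\eps$, then $s=2t+1$ for an integer $t\ge0$, and
$\Pi(0,T)\equiv h(T)^2\pmod{T^m}$ for a polynomial $h$ of degree at most
$t$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\eta(\beta)=\eps$. Each circle (\ref{lines}) contains the point
$\infty$ of $K$, and hence a second point of $K$. So $\Tr(\beta x)$ takes
every value of $\Ff_q$ on $K\setminus\{\infty\}$, and $s\ge1$. Since
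$\prod_{c\in\Ff_q}(1-cT)=1-T^{q-1}$, we have
$$\prod_{x\in K\setminus\{\infty\}}\bigl(1-\Tr(\beta x)T\bigr)
=(1-T^{q-1})\,g_\beta(T),\qquad\deg g_\beta\le s-1.$$
Replacing $T$ by $T/\beta$ and putting $v=\beta^{q-1}$, we obtain
\begin{equation}\label{special}
\Pi(v,T)\equiv g_\beta(T/\beta)\pmod{T^m}.
\end{equation}
As $\beta$ varies, $v$ takes $m$ distinct values. The coefficient of
$T^j$ in $\Pi(Y,T)$ has degree at most $j$ in $Y$. For $s\le j\le m-1$ it
vanishes at these $m$ values, which proves (i).

If $K\in\QQ^\eps$, then $\Tr(\beta x)$ takes every value an odd number of
times. So $s-1=2t$ is even, and $g_\beta$ is the square of a polynomial
of degree at most $t$ with constant term $1$. Let
$$\sum_{j\ge0}e_j(Y)T^j\in\Ff_{q^2}[Y][[T]],\qquad e_0=1,$$
be the square root of $\Pi(Y,T)$. It exists because $p$ is odd, and
induction on $j$ gives $\deg e_j\le j$. A square root with constant term
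$1$ is unique modulo $T^m$. Hence (\ref{special}) shows that $e_j(v)=0$
for all $m$ values of $v$ whenever $t<j\le m-1$. For these $j$ we
conclude that $e_j=0$, and we may take $h=\sum_{j\le t}e_j(0)T^j$.
\end{proof}

\subsection{The polynomial at all points}
Now suppose that $\infty\notin K$, and let
$$F(X)=\prod_{w\in K}(X-w).$$
For $z\in K$, the map $w\mapsto1/(w-z)$ lies in $\PSL(2,q^2)$ and sends
$z$ to $\infty$. So Lemma~\ref{redei} applies to
\begin{equation}\label{piz}
\Pi_z(Y,T)=\prod_{w\in K\setminus\{z\}}
\left(1-\Bigl(\frac1{w-z}+\frac{Y}{\bar w-\bar z}\Bigr)T\right),
\end{equation}
and we have
\begin{equation}\label{taylor}
F(z+T)=F'(z)\,T\,\Pi_z(0,T),\qquad F'(z)\ne0.
\end{equation}

\begin{Lemma}\label{shape}
If $s<\lambda$, then $F=a(X)X^q+b(X)$, where $a$ is monic of degree $s$
and $\deg b\le s$.
\end{Lemma}

\begin{proof}
Write $F=\sum_nF_nX^n$, and let $s<j\le m$. The coefficient of $T^j$ in
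$F(X+T)$ is $\sum_nF_n\binom njX^{n-j}$. This polynomial has degree less
than $|K|$, and it vanishes on $K$ by (\ref{taylor}) and
Lemma~\ref{redei}(i). Therefore
\begin{equation}\label{binom}
F_n\binom nj=0\quad\text{for all $n$ and all $j$ with }s<j\le m.
\end{equation}
Let $n_0\in\{0,\dots,q-1\}$ be the residue of $n$ modulo $q$, and suppose
that $n_0>s$. We apply Lucas' theorem.
\begin{itemize}
\item If $n_0\le m$, take $j=n_0$. Then $\binom nj\equiv1\pmod p$.
\item If $n_0>m$ and $q=p$, take $j=m$. Then
$\binom nj\equiv\binom{n_0}m\not\equiv0\pmod p$.
\item If $n_0>m$ and $q>p$, take $j=\lambda=\frac{p-1}2\cdot\frac qp$.
The digit of $n_0$ at the place $q/p$ is at least $\frac{p-1}2$, so
$\binom nj\not\equiv0\pmod p$.
\end{itemize}
In each case $s<j\le m$, and (\ref{binom}) gives $F_n=0$. Since $F$ is
monic of degree $q+s<2q$, the lemma follows.
\end{proof}

Assume that $s<\lambda$. For $z\in K$ we have $\bar za(z)+b(z)=F(z)=0$,
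so
$$f_z(X):=\frac{\bar za(X)+b(X)}{X-z}$$
is a polynomial of degree at most $s-1$. From $X^q=\bar z+(X-z)^q$ we get
\begin{equation}\label{fz}
\frac{F(X)}{X-z}=f_z(X)+a(X)(X-z)^{q-1}.
\end{equation}
In particular $f_z(z)=F'(z)\ne0$.

\begin{Lemma}\label{fibres}
Let $s<\lambda$ and $z\in K$.
\begin{itemize}
\item[(i)] If $K\in\QQ^\eps$, then $f_z=F'(z)H_z^2$ for a polynomial
$H_z$.
\item[(ii)] If $2s\le m$, then $f_z$ divides $af_z'$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $T=X-z$. By (\ref{taylor}) and (\ref{fz}),
\begin{equation}\label{cong}
f_z\equiv F'(z)\,\Pi_z(0,T)\pmod{T^{q-1}}.
\end{equation}
In case (i), Lemma~\ref{redei}(ii) gives
$f_z\equiv F'(z)h(T)^2\pmod{T^m}$. Both sides have degree at most
$s-1<m$, so they are equal.

For (ii) we work in $\Ff_{q^2}[[T]]$. Write $u\approx u'$ if $u-u'$ is
congruent modulo $T^{m-1}$ to a polynomial of degree at most $s-1$. All
sums below run over $w\in K\setminus\{z\}$, and we put
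$\rho_w=(w-z)/(\bar w-\bar z)$. Differentiating (\ref{piz}) gives
$$\frac{\partial\Pi_z}{\partial Y}(0,T)
=T\,\Pi_z(0,T)\sum_w\frac{\rho_w}{X-w}.$$
By Lemma~\ref{redei}(i), the left side is congruent modulo $T^m$ to a
polynomial of degree at most $s-1$. Dividing by $T$ and using
(\ref{cong}), we find that $f_z(X)\sum_w\rho_w/(X-w)\approx0$. Moreover,
$F(w)=0$ gives $b(w)=-\bar wa(w)$, and hence $\rho_wf_z(w)=-a(w)$. The
difference quotients of $f_z$ and of $a$ are polynomials of degree at
most $s-1$, so
$$0\approx\sum_w\frac{\rho_wf_z(w)}{X-w}=-\sum_w\frac{a(w)}{X-w}
\approx-a(X)\sum_w\frac1{X-w}\approx-\frac{af_z'}{f_z}.$$
The last step is the logarithmic derivative of (\ref{fz}), taken modulo
$T^{q-2}$. Thus $af_z'\equiv uf_z\pmod{T^{m-1}}$ for a polynomial $u$ of
degree at most $s-1$. Both sides have degree at most $2s-2\le m-2$, so
they are equal.
\end{proof}

\section{Statement and Proof of Main Theorem}

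Recall that $\lambda$ was defined in (\ref{lambda}).

\begin{Theorem}\label{main}
Let $q$ be an odd prime power and let $K$ be a nonempty subset of
$\PG(1,q^2)$.
\begin{itemize}
\item[(i)] If $K$ is a word of the extended binary quadratic residue code
$\QQ^\eps$ and $|K|<q+\lambda$, then $K$ is a circle of type $-\eps$.
\item[(ii)] If $K$ is $\eps$-untouchable and $|K|\le(5q+1)/4$, then $K$
is a circle of type $-\eps$.
\end{itemize}
Conversely, every circle of type $-\eps$ is a word of $\QQ^\eps$.
\end{Theorem}

For the second part we need one more observation.

\begin{Lemma}\label{near}
Let $K$ be $\eps$-untouchable and let $C$ be a circle. If
$|K\setminus C|\le(q-3)/2$, then $K=C$.
\end{Lemma}

\begin{proof}
Suppose that $K\setminus C$ contains a point. We may assume that it is
$\infty$, so that $C$ is a conic of $\AG(2,q)$. Take a parallel class of
lines of type $\eps$. At most two of these lines are tangent to $C$, so
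at least $(q-3)/2$ of them miss $C$. Each of the latter contains an
affine point of $K$, and so $|K\setminus C|\ge(q-3)/2+1$, a
contradiction. Hence $K\subseteq C$. Lemma~\ref{redei} gives
$|K|\ge q+1$, and therefore $K=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basic}(i), the circles of type $-\eps$ lie in $\QQ^\eps$
and no circle of type $\eps$ is $\eps$-untouchable. So it suffices to
show in each case that $K$ is a circle.

Write $|K|=q+s$. In both cases $s<\lambda$: in (ii) we have
$s\le(q+1)/4$, while $\lambda=m$ for $q=p$ and $\lambda\ge q/3$ for
$q>p$. Since $K\ne\Omega$, we may assume that $\infty\notin K$. By
Lemma~\ref{shape} the polynomial $F$, which has no repeated root, equals
$aX^q+b$.

\smallskip
(i) Here $s=2t+1$, and Lemma~\ref{fibres}(i) gives
\begin{equation}\label{square}
\bar za+b=F'(z)(X-z)H_z^2\qquad\text{for all }z\in K.
\end{equation}
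We first show that $a$ and $b$ are coprime. Let $w$ be a common root, and
choose two points $z$ of $K$ different from $w$. For each of them, $w$ is
a root of $H_z$, and hence a multiple root of $\bar za+b$. Then $w$ is a
multiple root of both $a$ and $b$, and so of $F$, which is impossible. It
follows that the polynomials $H_z$, $z\in K$, are pairwise coprime.

Let $W=a'b-ab'$. The terms of degree $2s-1$ cancel, so
$\deg W\le2s-2=4t$. If $W=0$, then coprimality gives $a'=b'=0$ and hence
$F'=0$, which is false. So $W\ne0$. Since
$$W=a'(\bar za+b)-a(\bar za+b)',$$
equation (\ref{square}) shows that every $H_z$ divides $W$. For all but
at most one $z\in K$, the polynomial $\bar za+b$ has degree $s$, and then
$\deg H_z=t$. Therefore
$$(q+2t)\,t=(|K|-1)\,t\le\deg W\le4t.$$
If $t\ge1$, then $q+2t\ge5$, a contradiction. Hence $t=0$ and $|K|=q+1$.
Now $g=-b/a$ is an element of $\PGL(2,q^2)$ with $\bar z=g(z)$ on $K$. By
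Lemma~\ref{basic}(ii), $K$ is a circle.

\smallskip
(ii) Here $2s\le m$. Let $c$ be the monic greatest common divisor of $a$
and $b$, and write $a=ca_0$ and $b=cb_0$. The polynomial
$F/c=a_0X^q+b_0$ is nonconstant and has no repeated root. So $a_0'$ and
$b_0'$ are not both zero, and in particular $\deg c\le s-1$.

Call $z\in K$ {\it good} if $c(z)\ne0$ and $R_z:=\bar za_0+b_0$ is
coprime to $c$. As $a_0$ and $b_0$ are coprime, a root of $c$ is a root
of $R_z$ for at most one $z$. So at most $2s-2$ points of $K$ are not
good, and at least $q-s+2\ge3$ are good.

Let $z$ be good. Then $R_z=(X-z)g_z$ and $f_z=cg_z$, where $g_z$ is a
polynomial coprime to both $c$ and $a_0$. By Lemma~\ref{fibres}(ii),
$g_z$ divides $a(c'g_z+cg_z')$. Hence $g_z$ divides $g_z'$, so that
$g_z'=0$. This means that $R_z=(X-z)R_z'$, that is,
$$z\bar z\,a_0'+z\,b_0'+\bar z\,(a_0-Xa_0')+(b_0-Xb_0')=0.$$
Compare the coefficients of a power of $X$ that occurs in $a_0'$ or
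$b_0'$. We obtain an equation
$$\kappa_1z\bar z+\kappa_2z+\kappa_3\bar z+\kappa_4=0,\qquad
(\kappa_1,\kappa_2)\ne(0,0),$$
which holds for every good $z$. If $\kappa_1\kappa_4=\kappa_2\kappa_3$,
the left side factors and there are at most two solutions. So
$\kappa_1\kappa_4\ne\kappa_2\kappa_3$, and the equation reads
$\bar z=g(z)$ with $g\in\PGL(2,q^2)$. By Lemma~\ref{basic}(ii) the good
points lie on a circle $C$. Since $|K\setminus C|\le2s-2\le(q-3)/2$,
Lemma~\ref{near} gives $K=C$.
\end{proof}

We can now return to the codes from conics.

\begin{Corollary}\label{distance}
Every nonzero word of $\LL^-$ or $\LL^+$ has weight at least
$(q+\lambda)/2$. In particular, for $q\ge5$,
$$q-1\ \ge\ d(\LL^-)\ \ge\
\begin{cases}
(3q+1)/4, & \text{if } q=p,\\
(3q-q/p)/4, & \text{if } q>p.
\end{cases}$$
\end{Corollary}

\begin{proof}
Let $S$ be a nonzero word of $\LL^\eps$. By Theorem~\ref{embed} and
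Lemma~\ref{trivial}, $\widehat S$ is a word of $\QQ^\eps$ of weight
$2|S|\ge q+3$. It is therefore not a circle, and Theorem~\ref{main}(i)
gives $2|S|\ge q+\lambda$. The upper bound is Remark~\ref{upper}.
\end{proof}

Proposition~\ref{eigen} and Theorem~\ref{main}(ii) give the result for
other alphabets.

\begin{Corollary}
Let $k$ be a field of characteristic other than $2$ and $p$. The support
of a nonzero word of an extended quadratic residue code of length $q^2+1$
over $k$ is a circle or has more than $(5q+1)/4$ points. The same holds
for the support of an eigenfunction of the Paley graph of order $q^2$
belonging to a non-principal eigenvalue.
\end{Corollary}

\begin{Remark}
For $q=5$ the two bounds in Corollary~\ref{distance} coincide. For $q=9$
we have $\lambda=3$, and $\LL^+$ has a word of weight $6$, constructed as
follows. Take $A_5\le\PSL(2,9)$, acting on the plane and preserving
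$\oo$. Its six subgroups of order $5$ fix six internal points, which form
a set $S$. Any two points of $S$ are fixed by an involution of $A_5$ that
fixes no third point of $S$. This involution is a homology whose centre
is external and whose axis is a secant. So the five secants through a
point of $S$ each contain exactly one further point of $S$, and
$S\in\LL^+$. Thus Theorem~\ref{main}(i) and Corollary~\ref{distance} are
sharp for $q=5$ and $q=9$. The second example also shows that $\lambda$
cannot be replaced by $(q+1)/2$ for all $q$.
\end{Remark}

\begin{Remark}\label{open}
Two circles of type $-\eps$ with two common points add up to a word of
$\QQ^\eps$ of weight $2q-2$. We expect this to be the second smallest
weight for all large $q$. By Theorem~\ref{embed} and Remark~\ref{upper},
that would give $d(\LL^-)=q-1$. We have not proved this. The proof of
Lemma~\ref{shape} gives no information once $s\ge m$, and the weights
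from $q+\lambda$ to $2q-4$ remain open.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ay} S. Asgarli and C. H. Yip, Van Lint--MacWilliams' conjecture
and maximum cliques in Cayley graphs over finite fields, {\it J. Combin.
Theory Ser. A} {\bf 192} (2022), 105667.

\bibitem{blok} A. Blokhuis, On subsets of $GF(q^2)$ with square
differences, {\it Indag. Math.} {\bf 46} (1984), 369--372.

\bibitem{dgxyz} B. De Bruyn, S. Goryainov, Y. Xie, W. Yan and F. Zullo,
Fourier bases from optimal eigenfunctions of Paley graphs of square
order, arXiv:2611.25727.

\bibitem{dmm} S. V. Droms, K. E. Mellinger and C. Meyer, LDPC codes
generated by conics in the classical projective plane, {\it Des. Codes
Cryptogr.} {\bf 40} (2006), 343--356.

\bibitem{gksv} S. Goryainov, V. V. Kabanov, L. Shalaginov and
A. Valyuzhenich, On eigenfunctions and maximal cliques of Paley graphs of
square order, {\it Finite Fields Appl.} {\bf 52} (2018), 361--369.

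\bibitem{gsy} S. Goryainov, L. Shalaginov and C. H. Yip, On
eigenfunctions and maximal cliques of generalised Paley graphs of square
order, {\it Finite Fields Appl.} {\bf 87} (2023), 102150.

\bibitem{hir} J. W. P. Hirschfeld, {\it Projective Geometries over Finite
Fields}, 2nd ed., Oxford University Press, 1998.

\bibitem{lm} J. H. van Lint and F. J. MacWilliams, Generalized quadratic
residue codes, {\it IEEE Trans. Inform. Theory} {\bf 24} (1978),
730--737.

\bibitem{mw} A. L. Madison and J. Wu, On binary codes from conics in
$\PG(2,q)$, arXiv:1104.0324.

\bibitem{redei} L. R\'edei, {\it Lacunary Polynomials over Finite
Fields}, North-Holland, 1973.

\bibitem{swx} P. Sin, J. Wu and Q. Xiang, Dimensions of some binary codes
arising from a conic in $\PG(2,q)$, {\it J. Combin. Theory Ser. A}
{\bf 118} (2011), 853--878.

\bibitem{szik} P. Sziklai, On subsets of $GF(q^2)$ with $d$th power
differences, {\it Discrete Math.} {\bf 208/209} (1999), 547--555.

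\bibitem{szonyi} T. Sz\H{o}nyi, On the number of directions determined by
a set of points in an affine Galois plane, {\it J. Combin. Theory Ser. A}
{\bf 74} (1996), 141--146.

\bibitem{wu} J. Wu, Proofs of two conjectures on the dimensions of binary
codes, arXiv:1001.5077.

\bibitem{wu2} J. Wu, Conics arising from internal points and their binary
codes, {\it Linear Algebra Appl.} {\bf 439} (2013), 422--434.

\end{thebibliography}

\end{document}
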